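\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\wt}{wt}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Ll}{\mathsf{L}}\newcommand{\Rr}{\mathsf{R}}
\newcommand{\sa}{\mathsf{a}}\newcommand{\sbb}{\mathsf{b}}\newcommand{\scc}{\mathsf{c}}
\newcommand{\sh}{\mathsf{h}}\newcommand{\sd}{\mathsf{d}}\newcommand{\sk}{\mathsf{s}}
\newcommand{\bW}{\bm W}\newcommand{\bX}{\bm X}\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}\newcommand{\bT}{\bm T}\newcommand{\bI}{\bm I}
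\newcommand{\bN}{\bm N}\newcommand{\bU}{\bm U}\newcommand{\bB}{\bm B}
\newcommand{\bth}{\bm\theta}\newcommand{\btau}{\bm\tau}
\newcommand{\conti}[1]{{\bm{\mathcal #1}}}
\newcommand{\vp}[3]{#1\underline{#2}#3}

\title{The permuton limit of permutations avoiding alternating arc patterns is a skew Brownian permuton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borga proved that uniform strong-Baxter and semi-Baxter permutations converge to skew Brownian permutons. We extend these two results to a universality theorem. The vincular patterns defining the two families are among the shortest of an infinite collection, the \emph{alternating arc patterns}. We show that uniform permutations avoiding \emph{any} non-empty set of such patterns, of size at least four, converge to a skew Brownian permuton with parameters $(\rho,q)\in(-1,1)\times(0,1)$. Both conditions on the set are necessary. We compute the parameters for plane permutations, for twisted Baxter permutations, and for $k$-clumped permutations for every $k$.

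The convergence persists under arbitrary positive local weights. As a consequence, \emph{every} skew Brownian permuton with $(\rho,q)\in(-1,1)\times(0,1)$ is the limit of Baxter permutations biased by three explicit weights. The proof also gives the asymptotic enumeration of all these families, up to the value of a multiplicative constant.
\end{abstract}

\section{Introduction}

A permuton is a probability measure on $[0,1]^2$ whose two marginals are uniform. A permutation $\sigma$ of size $n$ defines a permuton $\mu_\sigma$, obtained by spreading mass $1/n$ over each cell of its rescaled diagram. See \cite{BFW} for a recent survey.

The skew Brownian permutons $\bm\mu_{\rho,q}$ were proposed in \cite{Bor23} as a universality class for constrained permutations. For $\rho=1$ there is a general theorem to this effect, covering substitution-closed classes \cite{BBFGMP}. For $\rho<1$, convergence has so far been established one model at a time. In this paper we prove a general theorem for $\rho<1$, and we show that the models it covers fill the whole open range of parameters.

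\subsection{The skew Brownian permuton}\label{sect:sbp}

Fix $\rho\in(-1,1)$ and $q\in(0,1)$. Let $\conti W=(\conti X,\conti Y)$ be a planar Brownian motion whose coordinates are standard and have correlation $\rho$. Consider the equation
\begin{equation}\label{eq:sde}
d\conti Z(t)=\one_{\{\conti Z(t)>0\}}\,d\conti Y(t)-\one_{\{\conti Z(t)<0\}}\,d\conti X(t)+(2q-1)\,d\conti L(t),\qquad \conti Z(0)=0,
\end{equation}
where $\conti L(t)=\lim_{\eps\to0}\frac1{2\eps}\int_0^t\one_{\{|\conti Z(s)|\le\eps\}}ds$. Strong existence and pathwise uniqueness hold for \eqref{eq:sde} by \cite[Theorem 2.1]{Bor23}. So there is a measurable non-anticipating map $\Phi$ such that every solution, adapted to a filtration in which $\conti W$ is a Brownian motion, equals $\Phi(\conti W)$.

Let $\conti E_\rho$ be the Brownian excursion of correlation $\rho$ and duration one in the quadrant $\R_{\ge0}^2$ \cite{MS,DuW}. On compact subintervals of $(0,1)$, the law of its increments is absolutely continuous with respect to that of $\conti W$. One can therefore solve \eqref{eq:sde}, driven by $\conti E_\rho$, from any time $u\in(0,1)$, by setting
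\[
\conti Z^{(u)}(u+\cdot)=\Phi\big(\conti E_\rho(u+\cdot)-\conti E_\rho(u)\big);
\]
see \cite[Theorem 1.7]{Bor23}. Put
\[
\bm\varphi(t)=\Leb\big(\{u<t:\conti Z^{(u)}(t)<0\}\cup\{u\ge t:\conti Z^{(t)}(u)\ge0\}\big).
\]
The \emph{skew Brownian permuton} $\bm\mu_{\rho,q}$ is the image of Lebesgue measure on $[0,1]$ under $t\mapsto(t,\bm\varphi(t))$. By \cite[Lemma 3.2]{Bor23}, almost surely, for almost every pair $u<u'$,
\begin{equation}\label{eq:contorder}
\bm\varphi(u)>\bm\varphi(u')\iff\conti Z^{(u)}(u')>0.
\end{equation}

\subsection{Motivations and main results}

Borga and Maazoun \cite{BM} proved that Baxter permutations converge to $\bm\mu_{-1/2,1/2}$. Borga \cite{Bor22} then treated the semi-Baxter and strong-Baxter permutations of \cite{BGRR}, and suggested that other families, such as plane permutations, should behave in the same way. A further example comes from Schnyder woods \cite{BL}. To our knowledge, these are the only combinatorial models known to have a skew Brownian limit with $\rho<1$. Two questions are thus natural: which constraints of Baxter type lead to a skew Brownian permuton, and which parameters occur?

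We describe the constraints using the clumps and arcs of Reading \cite{Rea12,Rea15}. A word on $\{\Ll,\Rr\}$, possibly empty, is \emph{alternating} if it has no two equal consecutive letters.

\begin{definition}
Let $\sigma$ be a permutation of size $n$ and $1\le t<n$. Let $e_t\in\{+,-\}$ be the sign of $\sigma(t+1)-\sigma(t)$. Read the values strictly between $\sigma(t)$ and $\sigma(t+1)$, going from $\sigma(t)$ towards $\sigma(t+1)$. Write $\Ll$ for a value located to the left of position $t$, and $\Rr$ otherwise. Contracting every maximal run of equal letters (a \emph{clump}) to one letter gives an alternating word $w_t$.

An \emph{(alternating) arc pattern} is a pair $(e,w)$ formed by a sign and a non-empty alternating word. We say that $\sigma$ \emph{avoids} it if there is no $t$ such that $e_t=e$ and $w$ is a subword of $w_t$.
\end{definition}

For instance, if $\sigma=346125$ then $e_3=-$ and $w_3=\Rr\Ll\Rr$. Avoiding $(e,w)$ amounts to avoiding finitely many vincular patterns of size $|w|+2$. For $|w|=2$ the correspondence is
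\[
(-,\Rr\Ll)=\vp2{41}3,\qquad(-,\Ll\Rr)=\vp3{41}2,\qquad(+,\Rr\Ll)=\vp3{14}2,\qquad(+,\Ll\Rr)=\vp2{14}3.
\]
A permutation is \emph{$k$-clumped} if $|w_t|\le k$ at every descent, that is, if it avoids the two patterns $(-,w)$ with $|w|=k+1$. The $1$-clumped permutations are the twisted Baxter permutations, and the $2$-clumped ones are in bijection with generic rectangulations \cite{Rea12}.

Our first result answers the first question for all sets of arc patterns.

\begin{theorem}\label{thm:classes}
Let $\mathcal F$ be a set of arc patterns, and let $\bm\sigma_n$ be uniform among the permutations of size $n$ that avoid all of them. The following are equivalent:
\begin{enumerate}
\item[(i)] $\mathcal F$ is non-empty and all its words have length at least two;
\item[(ii)] $\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$ for some $(\rho,q)\in(-1,1)\times(0,1)$.
\end{enumerate}
When they hold, the number of such permutations is asymptotic to $c\,\lambda^n\,n^{-1-\pi/\arccos(-\rho)}$ for some $c,\lambda>0$.
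\end{theorem}

Changing the signs of all the patterns preserves $\rho$ and replaces $q$ by $1-q$. Up to this symmetry, the table below lists all non-empty sets of arc patterns with words of length two. We write $\phi=\frac{1+\sqrt5}2$.

\begin{theorem}\label{thm:values}
The parameters in Theorem~\ref{thm:classes} take the following values.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llcc}
Avoided patterns&Name&$\rho$&$q$\\\hline
$\vp2{41}3$&semi-Baxter \cite{Bor22}&$-\phi/2$&$1/2$\\
$\vp2{14}3$&plane&$-\phi/2$&$1/\phi$\\
$\vp2{41}3,\ \vp3{14}2$&Baxter \cite{BM}&$-1/2$&$1/2$\\
$\vp2{41}3,\ \vp3{41}2$&twisted Baxter&$-1/2$&$1/3$\\
$\vp3{14}2,\ \vp3{41}2$&&$-1/2$&$1/3$\\
$\vp2{41}3,\ \vp3{14}2,\ \vp3{41}2$&strong-Baxter \cite{Bor22}&$\approx-0.2151$&$\approx0.3008$\\
$\vp2{14}3,\ \vp3{41}2$&&$-1/2$&$1/2$\\
$\vp2{14}3,\ \vp2{41}3,\ \vp3{41}2$&&$\approx-0.203$&$1/2$\\
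all four&&$(29-7\sqrt{17})/4$&$1/2$
\end{tabular}
\end{center}
For $k$-clumped permutations, $k\ge1$, set $M=k(2k+1)$ if $k$ is odd and $M=(k+1)(2k+1)$ if $k$ is even. Then
\[
\rho=-\frac{M-1}{M+1},\qquad q=\frac{M-1}{2M},\qquad\lambda=\frac{2(k+1)^{k+1}}{k^k}.
\]
\end{theorem}

The three rows carrying a reference were known. In the last row the correlation is positive. For $k=2$ the limit is $\bm\mu_{-7/8,\,7/15}$, and the number of generic rectangulations is asymptotic to $c\,(27/2)^nn^{-1-\pi/\arccos(7/8)}$. This is the form predicted by Fusy, Narmanli and Schaeffer \cite{FNS}; see also \cite{ACFF}.

\medskip

We turn to the second question. Pad $\sigma$ and $\sigma^{-1}$ with a $0$ at both ends. An index $t<n$ is then a peak, a valley, a double ascent or a double descent of $\sigma$, and $\sigma(t)$ is of one of these four kinds for $\sigma^{-1}$. Given $A,B,C>0$, we give $t$ the weight
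\begin{itemize}
\item $A$ if we see two peaks or two valleys;
\item $B$ if we see one peak and one valley;
\item $C$ if we see one double ascent and one double descent;
\end{itemize}
and the weight $1$ otherwise.

\begin{theorem}\label{thm:range}
Let $\bm\sigma_n$ be a Baxter permutation of size $n$, chosen with probability proportional to the product of these weights over $1\le t<n$. Set $\sa=B+C+2$, $\sbb=A+C+2$ and $\scc=A+B+2$. Then $\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$ with
\[
\rho=\frac{\scc^2-\sa^2-\sbb^2}{2\sa\sbb},\qquad q=\frac{\sbb}{\sa+\sbb}.
\]
Every $(\rho,q)\in(-1,1)\times(0,1)$ is obtained for some $A,B,C>0$.
\end{theorem}

All these results come from a single theorem. Let $a_t$ (resp.\ $b_t$) equal $1$ if the value $\sigma(t)-1$ (resp.\ $\sigma(t)+1$) belongs to $\{\sigma(t+1),\dots,\sigma(n)\}$, and $0$ otherwise. Set $e_0=+$. Given two non-negative functions $\omega_+,\omega_-$ on alternating words, and a positive function $\kappa$ on $\{\pm\}\times\{0,1\}^2\times\{\pm\}$, define
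\[
\wt(\sigma)=\prod_{t=1}^{n-1}\omega_{e_t}(w_t)\,\kappa(e_{t-1},a_t,b_t,e_t).
\]

\begin{definition}\label{def:adm}
The weights are \emph{admissible} if $\omega_\pm(w)>0$ whenever $|w|\le1$, the radii of convergence $r_\pm\in(0,\infty]$ of the two series $\sum_w\omega_\pm(w)x^{|w|}$ satisfy $r_+r_->1$, and each series diverges at its radius when the latter is finite.
\end{definition}

\begin{theorem}\label{thm:general}
Fix admissible weights, and let $\bm\sigma_n$ be a permutation of size $n$ chosen with probability proportional to $\wt$. Then
\[
\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}\qquad\text{and}\qquad\sum_{|\sigma|=n}\wt(\sigma)\sim c\,\lambda^n\,n^{-1-\pi/\arccos(-\rho)}
\]
for some $c>0$. Here $\lambda$ and $\rho\in(-1,1)$ are defined in \eqref{eq:rho}, and $q\in(0,1)$ is defined in \eqref{eq:q}.
\end{theorem}

\begin{remark}\label{rem:inv}
Ang, Sun and Yu \cite[Theorem 1.1 and Corollary 1.4]{ASY} proved that the expected inversion density $\iota$ of $\bm\mu_{\rho,q}$ is determined by
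\[
\frac{q}{1-q}=\frac{\sin(\iota\arccos\rho)}{\sin((1-\iota)\arccos\rho)}.
\]
Together with Theorem~\ref{thm:values}, this shows that the expected proportion of inversions tends to $1/4$ for twisted Baxter permutations and to $3/4$ for plane permutations.
\end{remark}

\subsection{Outline of the proofs and comparison with earlier techniques}

We keep the general scheme of \cite{BM,Bor22}: encode the permutation by a quadrant walk, read its inversions from a coalescent-walk process, and identify the limit of that process by pathwise uniqueness. The three steps are carried out differently.

\begin{itemize}
\item Instead of a generating tree for each family, we use one encoding for all permutations (Section~\ref{sect:discrete}). It is the Fran\c con--Viennot bijection \cite{FV}, written in the quadrant form used for rectangulations in \cite{ACFF}. Every arc pattern becomes a condition on a single step. Moreover, the trajectories of the coalescent-walk process become Markov-modulated versions of Kemperman's oscillating random walk \cite{Kem}.

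\item In \cite{Bor22} the parameter $q$ comes from sharp asymptotics for return times. We use a martingale decomposition instead, in the spirit of \cite{HS,IP}. It needs only a law of large numbers for the crossings of zero (Section~\ref{sect:prob}), and it gives a formula for $q$ that we evaluate in Sections~\ref{sect:baxter} and~\ref{sect:classes}.

\item The steps of our walks are not independent, so the theorems of Denisov and Wachtel \cite{DW} and of Duraj and Wachtel \cite{DuW} do not apply directly. In Appendix~\ref{sect:cones} we adapt their method.
\end{itemize}

We do not treat patterns given by non-alternating words, since they depend on the sizes of the clumps, which the walk does not record. We also do not allow $\kappa$ to vanish.

\subsection{Notation}

Random objects are printed in bold, and signs are identified with $\pm1$. We set $Q=\Z_{\ge0}^2$, $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. We write $\E[\bm F;E]$ for $\E[\bm F\one_E]$, and $O_\P$, $o_\P$ for orders of magnitude in probability. In estimates, $c$ and $C$ are positive constants that may change from line to line. Discrete processes are linearly interpolated, and are constant before their starting time. Convergence of processes is for the locally uniform topology.

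\section{Permutations, two-dimensional walks, and coalescent-walk processes}\label{sect:discrete}

\subsection{A bijection between permutations and decorated walks}

Let $\sigma$ have size $n$. The \emph{slots at time $t$} are the maximal intervals of integers contained in $\{\sigma(t),\dots,\sigma(n)\}$. Let $X_t$ and $Y_t$ be the numbers of slots at time $t$ lying respectively below and above the slot of $\sigma(t)$, and set $W_t=(X_t,Y_t)$. For $t<n$, let $d_t$ be the number of slots at time $t+1$ lying strictly between $\sigma(t)$ and the slot of $\sigma(t+1)$. The \emph{jump} at time $t$ is $j_t=e_t(d_t+\half)\in\Z+\half$.

\begin{proposition}\label{prop:bij}
For $1\le t<n$ we have
\begin{equation}\label{eq:incr}
W_{t+1}-W_t=\big(a_t+j_t-\half,\ b_t-j_t-\half\big)
\end{equation}
and
\begin{equation}\label{eq:word}
w_t=\Ll^{1-f}(\Rr\Ll)^{d_t}\Rr^{g},\qquad\text{where}\quad(f,g)=\begin{cases}(b_t,a_{t+1})&\text{if }e_t=+,\\(a_t,b_{t+1})&\text{if }e_t=-.\end{cases}
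\end{equation}
The map $\sigma\mapsto\big((a_t,b_t)_{t\le n},(j_t)_{t<n}\big)$ is a bijection onto the set of sequences such that $a_n=b_n=0$ and such that the walk defined by $W_1=0$ and \eqref{eq:incr} stays in $Q$ and ends at $W_n=0$.
\end{proposition}

\begin{proof}
At time $t+1$ there are $X_t+a_t$ slots below $\sigma(t)$ and $Y_t+b_t$ slots above it. This gives \eqref{eq:incr}.

Suppose that $e_t=+$. Going up from $\sigma(t)$, we first meet a clump $\Ll$ exactly when $b_t=0$. We then meet $d_t$ slots, each followed by a clump $\Ll$. Finally we meet the part of the slot of $\sigma(t+1)$ lying below $\sigma(t+1)$, which is non-empty exactly when $a_{t+1}=1$. Descents are symmetric, and \eqref{eq:word} follows.

To invert the map, start from the word $*$, and at step $t$ replace the $(X_t+1)$-th star by $*^{a_t}\,t\,*^{b_t}$. By \eqref{eq:incr} there are $X_t+Y_t+1$ stars before step $t$. Hence each step is possible, and no star is left at the end. Call the final word $\sigma^{-1}$. Stars are never adjacent, and each of them eventually becomes a non-empty word. So the stars present before step $t$ correspond to the slots of $\sigma$ at time $t$, and the two constructions are inverse to each other.
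\end{proof}

\subsection{The coalescent-walk process}

For each $s$ we define a trajectory $(Z^{(s)}_t)_{t>s}$ in $\Z+\half$. It starts from $Z^{(s)}_{s+1}=-j_s$ and follows the rule
\begin{equation}\label{eq:Z}
Z_{t+1}-Z_t=\one_{\{Z_t>0\}}(Y_{t+1}-Y_t)-\one_{\{Z_t<0\}}(X_{t+1}-X_t).
\end{equation}
This definition also makes sense when the walk leaves $Q$. Following \cite{BM}, we call the family $(Z^{(s)})_s$ the \emph{coalescent-walk process}.

\begin{proposition}\label{prop:order}
For $s<t\le n$ we have $\sigma(s)>\sigma(t)$ if and only if $Z^{(s)}_t>0$.
\end{proposition}

\begin{proof}
Let $k_t$ be the number of slots at time $t$ below $\sigma(s)$, and set $z_t=k_t-X_t-\half$. Then $\sigma(s)>\sigma(t)$ if and only if $z_t>0$. Since $k_{s+1}=X_s+a_s$, we have $z_{s+1}=-j_s$. If $z_t<0$ then $k_{t+1}=k_t$. If $z_t>0$ then
\[
k_{t+1}-k_t=a_t+b_t-1=(X_{t+1}-X_t)+(Y_{t+1}-Y_t).
\]
So $z$ satisfies \eqref{eq:Z}, and $z=Z^{(s)}$.
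\end{proof}

\section{Probabilistic results for admissible weights}\label{sect:prob}

In this section we fix admissible weights and prove Theorem~\ref{thm:general}.

\subsection{Sampling the permutation as a conditioned two-dimensional walk}

The \emph{state} at time $t$ is $\theta_t=(e_{t-1},a_t,b_t)$, an element of $\Theta=\{\pm\}\times\{0,1\}^2$. A \emph{transition} is a triple $(\theta,j,\theta')$ with $\theta=(e,a,b)$, $\theta'=(e',a',b')$, and $j\in\Z+\half$ of sign $e'$. It has an increment $\xi\in\Z^2$ given by \eqref{eq:incr}, a word $w$ given by \eqref{eq:word}, and a weight
\[
K(\theta,j,\theta')=\omega_{e'}(w)\,\kappa(e,a,b,e').
\]
Thus $\wt(\sigma)$ is the product of the weights of the transitions of $\sigma$. The transitions with $|w|\le1$ have positive weight, and we call them \emph{moves}. From $(e,a,b)$ there are
\begin{itemize}
\item \emph{ascending moves} to $(+,a',b')$ whenever $a'\le b$, with increment $(a,b-1)$;
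\item \emph{descending moves} to $(-,a',b')$ whenever $b'\le a$, with increment $(a-1,b)$.
\end{itemize}
We record three consequences.
\begin{enumerate}
\item[(M1)] Any state leads to any state in two moves, through $(+,0,1)$ or $(-,1,0)$.
\item[(M2)] The states $(+,0,1)$, $(+,1,1)$, $(-,1,1)$, $(-,0,0)$, $(+,0,0)$ carry loops, with respective increments $(0,0)$, $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$.
\item[(M3)] For every $m\ge1$ there is a sequence of moves from $(+,1,1)$ to $(+,0,0)$ whose walk goes around the square with corners $(0,0),(m,0),(m,m),(0,m)$. It uses the last four states of (M2), in that order.
\end{enumerate}

For $\alpha\in\R^2$ let $K_\alpha(\theta,\theta')=\sum_jK(\theta,j,\theta')e^{\langle\alpha,\xi\rangle}$. Since $|w|=2|j|+O(1)$, this matrix is finite and analytic on the non-empty open strip
\[
\mathbb S=\{\alpha:-2\log r_-<\alpha_1-\alpha_2<2\log r_+\}.
\]
It is primitive by (M1). Let $\lambda(\alpha)$ be its Perron eigenvalue and $h_\alpha$ a positive right eigenvector. Then
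\begin{equation}\label{eq:P}
P_\alpha(\theta,j,\theta')=K(\theta,j,\theta')\,e^{\langle\alpha,\xi\rangle}\frac{h_\alpha(\theta')}{\lambda(\alpha)h_\alpha(\theta)}
\end{equation}
is the transition kernel of a Markov chain $(\bW_t,\bth_t)$, and the increments of $\bW$ have exponential tails.

We use the following standard facts on such Markov additive processes \cite[Chapter XI]{Asm}. The stationary drift is $m=\nabla\log\lambda(\alpha)$. There is a function $\chi:\Theta\to\R^2$, unique up to a constant, such that $\bW_t-tm+\chi(\bth_t)$ is a martingale. The stationary covariance matrix of its increments is $\nabla^2\log\lambda(\alpha)$, and Donsker's theorem holds with this covariance from every initial state.

\begin{lemma}
The Hessian of $\log\lambda$ is positive definite on $\mathbb S$, and $\lambda$ has a unique critical point $\alpha^*\in\mathbb S$, which is its minimum.
\end{lemma}

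\begin{proof}
If $v$ is in the kernel of the Hessian, the martingale is constant in the direction $v$. Hence $\langle v,\xi-m\rangle=0$ for every loop, and (M2) gives $v=0$.

By (M2) we also have $\lambda(\alpha)\ge ce^{\|\alpha\|_\infty}$. Suppose that $\alpha$ tends to a boundary point of $\mathbb S$. By Definition~\ref{def:adm} and Fatou's lemma, the largest entry of $K_\alpha$ tends to infinity. Since $\lambda(\alpha)^3\ge K_\alpha(\theta,\theta')K_\alpha^2(\theta',\theta)$, property (M1) gives $\lambda(\alpha)\to\infty$. So the strictly convex function $\log\lambda$ attains its minimum in $\mathbb S$.
\end{proof}

From now on we take $\alpha=\alpha^*$, so that the drift is zero. We write $h=h_{\alpha^*}$ and $\chi=(\chi_X,\chi_Y)$, and define $\lambda$, $v_X,v_Y>0$ and $\rho\in(-1,1)$ by
\begin{equation}\label{eq:rho}
\lambda=\lambda(\alpha^*),\qquad\Sigma=\nabla^2\log\lambda(\alpha^*)=\begin{pmatrix}v_X^2&\rho v_Xv_Y\\\rho v_Xv_Y&v_Y^2\end{pmatrix}.
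\end{equation}
Start the chain from $\bW_1=0$, with $\bth_1$ distributed on the states $(+,a,b)$ proportionally to $h$. Let $\gamma(e,a,b)=\one_{\{a=b=0\}}/h(e,a,b)$ and
\[
\bm D_n=\gamma(\bth_n)\,\one_{\{\bW_1,\dots,\bW_n\in Q,\ \bW_n=0\}}.
\]
The factors added in \eqref{eq:P} telescope along a path. By Proposition~\ref{prop:bij}, there is therefore a constant $c_0>0$ such that, for every function $F$ of the first $n-1$ transitions,
\begin{equation}\label{eq:sampling}
\sum_{|\sigma|=n}\wt(\sigma)F(\sigma)=c_0\,\lambda^{n-1}\,\E[F\,\bm D_n].
\end{equation}

\subsection{Scaling limit of the conditioned two-dimensional walk}

Set $p=\pi/\arccos(-\rho)$ and $\conti W_n(u)=n^{-1/2}(\bX_{nu}/v_X,\bY_{nu}/v_Y)$. The next proposition transfers limit theorems from the free walk to the conditioned one. It is proved in Appendix~\ref{sect:cones}.

\begin{proposition}\label{prop:transfer}
There is a constant $c>0$ with the following property. Let $0<s<t<1$, and let $\bm F_n$ be uniformly bounded functions of the transitions between the times $\lceil ns\rceil$ and $\lceil nt\rceil$. Assume that, for some measurable $F$ and conditionally on each value of $\bth_{\lceil ns\rceil}$,
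\[
\big(\conti W_n(s+\cdot)-\conti W_n(s),\ \bm F_n\big)\xrightarrow{d}\big(\conti W,F(\conti W)\big),
\]
where the paths are indexed by $[0,t-s]$. Then
\[
n^{p+1}\,\E[\bm F_n\bm D_n]\longrightarrow c\,\E\big[F\big(\conti E_\rho(s+\cdot)-\conti E_\rho(s)\big)\big].
\]
\end{proposition}

\subsection{Scaling limit of the coalescent-walk process}

Let $\bZ$ follow the rule \eqref{eq:Z}, driven by the unconditioned walk. Then $(\bZ_t,\bth_t)$ is a Markov chain on $(\Z+\half)\times\Theta$. A \emph{crossing} is a time $t$ such that $\bZ_{t-1}\bZ_t<0$. It is \emph{upward} if $\bZ_t>0$ and \emph{downward} otherwise.

\subsubsection{Crossings and the parameter $q$}

\begin{lemma}\label{lem:cross}
From every starting point there are almost surely infinitely many crossings. The chain $(\bZ,\bth)$ observed at upward (resp.\ downward) crossings has a unique stationary law $\nu_+$ (resp.\ $\nu_-$). These laws have exponential tails, and the ergodic theorem holds for both chains from every starting point. Moreover, the two numbers
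\begin{equation}\label{eq:ell}
\ell_+=\int\big(z+\chi_Y(\theta)\big)\,d(\nu_+-\nu_-),\qquad\ell_-=\int\big(z-\chi_X(\theta)\big)\,d(\nu_+-\nu_-)
\end{equation}
are positive.
\end{lemma}

\begin{proof}
We treat starting points $(z,\theta)$ with $z>0$. The negative side is symmetric, after exchanging the two coordinates and the two kinds of moves. Let $\btau$ be the first crossing. It is finite, because $\bY$ observed at the returns to a fixed state is a centered non-degenerate random walk.

Repeated ascending moves into $(+,0,0)$ lead from any positive point to a first crossing at $(-\half,(+,0,0))$. We use this for small levels, and the central limit theorem for large ones. It follows that from any level $z'>0$ and any state, a crossing occurs within $Cz'^2$ steps with probability at least $c$. So the expected number of visits to $z'$ before $\btau$ is at most $Cz'^2$, whatever the starting point. Hence, uniformly in $(z,\theta)$,
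\begin{equation}\label{eq:overshoot}
\P_{z,\theta}(|\bZ_{\btau}|>m)\le\sum_{z'>0}Cz'^2e^{-c(z'+m)}\le Ce^{-cm}.
\end{equation}

By \eqref{eq:overshoot} and the sequence of moves above, together with their analogues on the negative side, each of the two observed chains reaches a fixed point in one step with probability bounded below. This Doeblin condition gives $\nu_\pm$ and the ergodic theorem, and \eqref{eq:overshoot} gives the tails. By uniqueness, $\nu_-$ is the law of $(\bZ_{\btau},\bth_{\btau})$ when the chain starts from $\nu_+$.

Consequently $\ell_+=\int g\,d\nu_+$, where
\[
g(z,\theta)=z+\chi_Y(\theta)-\E_{z,\theta}[\bZ_{\btau}+\chi_Y(\bth_{\btau})].
\]
The process $\bZ+\chi_Y(\bth)$ stopped at $\btau$ is a martingale. This gives
\[
g(z,\theta)=\lim_{t\to\infty}\E_{z,\theta}[\bZ_t;\btau>t]\ge0
\qquad\text{and}\qquad
g(z,\theta)=\E_{z,\theta}[g(\bZ_t,\bth_t);\btau>t].
\]
We also have $g(z,\theta)\ge z-C$ by \eqref{eq:overshoot}. A descending move into $(-,1,0)$, followed by descending moves into $(-,1,1)$, reaches arbitrarily high levels without a crossing. Hence $g>0$ everywhere, and $\ell_+>0$.
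\end{proof}

We can now define
\begin{equation}\label{eq:q}
q=\frac{\ell_+/v_Y}{\ell_+/v_Y+\ell_-/v_X}\in(0,1).
\end{equation}

\subsubsection{The unconditioned scaling limit}

Let $\conti Z_n(u)=n^{-1/2}(\bZ^+_{nu}/v_Y-\bZ^-_{nu}/v_X)$.

\begin{theorem}\label{thm:uncond}
For every starting point $(\bZ_1,\bth_1)$ we have $(\conti W_n,\conti Z_n)\xrightarrow{d}(\conti W,\Phi(\conti W))$, where $\Phi$ is the solution map of \eqref{eq:sde} with the parameters \eqref{eq:rho} and \eqref{eq:q}.
\end{theorem}

\begin{proof}
\emph{Step 1: decomposition.} Let $(\bm M^X,\bm M^Y)=\bW+\chi(\bth)$, and consider the martingales
\[
\bI^+_t=\sum_{r<t}\one_{\{\bZ_r>0\}}(\bm M^Y_{r+1}-\bm M^Y_r),\qquad
\bI^-_t=\sum_{r<t}\one_{\{\bZ_r<0\}}(\bm M^X_{r+1}-\bm M^X_r).
\]
The process $\one_{\{\bZ_t>0\}}(\bZ_t+\chi_Y(\bth_t))-\bI^+_t$ changes only at crossings. It gains $\bZ_t+\chi_Y(\bth_t)$ at an upward crossing $t$, and loses this quantity at a downward one. Likewise, $\one_{\{\bZ_t<0\}}(-\bZ_t+\chi_X(\bth_t))-\bI^-_t$ gains $\bZ_t-\chi_X(\bth_t)$ at an upward crossing and loses it at a downward one. Let $\bN_t$ be the number of upward crossings up to time $t$. By Lemma~\ref{lem:cross},
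\begin{equation}\label{eq:decomp}
\bZ^\pm_t=\bI^\pm_t+\ell_\pm\bN_t+\bm R^\pm_t,\qquad\text{where}\quad\sup_t\big(|\bm R^\pm_t|-\delta\bN_t\big)<\infty\ \text{ a.s.\ for all }\delta>0.
\end{equation}

On any time interval, the oscillation of $\bZ$ is at most three times that of $\bW$; to see this, consider the first and the last crossing between two given times. So $(\conti Z_n)$ is tight. By Doob's inequality, $\max_{t\le n}|\bI^\pm_t|=O_\P(\sqrt n)$. Since $\ell_+>0$, \eqref{eq:decomp} gives $\bN_n=O_\P(\sqrt n)$, and then $\max_{t\le n}|\bm R^\pm_t|=o_\P(\sqrt n)$.

\emph{Step 2: brackets.} We have $\langle\bI^+\rangle_t=\sum_{r<t}\one_{\{\bZ_r>0\}}V(\bth_r)$ for a function $V$ of stationary mean $v_Y^2$. Cut $[1,n]$ into blocks of length $m=\lfloor n^{1/4}\rfloor$. The sign of $\bZ$ is constant on all but $O_\P(\sqrt n)$ blocks. On each block, the sum of $V(\bth_r)-v_Y^2$ is $O(\sqrt m)$ in $L^1$. Hence
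\[
\max_{t\le n}\Big|\langle\bI^+\rangle_t-v_Y^2\,\#\{r<t:\bZ_r>0\}\Big|=O_\P\big(m\sqrt n+n/\sqrt m\big)=o_\P(n).
\]
The analogous estimate holds for $\bI^-$, and $\langle\bI^+,\bI^-\rangle=0$. By the martingale central limit theorem, each of the two martingales $\bI^+/v_Y\mp\bI^-/v_X$ converges after rescaling to a standard Brownian motion.

\emph{Step 3: identification.} Take a joint subsequential limit $(\conti W,\conti Z,\conti B,\conti B',\conti L)$ of $\conti W_n$, of $\conti Z_n$, and of the rescaled versions of
\[
\bI^+/v_Y-\bI^-/v_X,\qquad\bI^+/v_Y+\bI^-/v_X,\qquad(\ell_+/v_Y+\ell_-/v_X)\bN.
\]
The last sequence is tight by \eqref{eq:decomp}. The rescaled martingales are bounded in $L^2$. So $\conti W$, $\conti B$ and $\conti B'$ are martingales in the filtration generated by all five limits, and by L\'evy's characterization they are Brownian motions in it. From \eqref{eq:decomp} and \eqref{eq:q} we obtain
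\[
|\conti Z|=\conti B'+\conti L,\qquad\conti Z=\conti B+(2q-1)\conti L.
\]
The process $\conti L$ is non-decreasing, and it is constant on every interval where $\conti Z\neq0$. By Skorokhod's reflection lemma, $|\conti Z|$ is a reflected Brownian motion. In particular its zero set is Lebesgue-null, and $\conti L$ is the local time appearing in \eqref{eq:sde}.

By \eqref{eq:Z}, the martingale $\conti B-\conti Y$ is locally constant on the open set $\{\conti Z>0\}$, so its bracket does not charge this set. The same holds for $\conti B+\conti X$ on $\{\conti Z<0\}$. Therefore
\[
\conti B=\int\one_{\{\conti Z\ne0\}}\,d\conti B=\int\one_{\{\conti Z>0\}}\,d\conti Y-\int\one_{\{\conti Z<0\}}\,d\conti X.
\]
So $\conti Z$ solves \eqref{eq:sde}, and $\conti Z=\Phi(\conti W)$.
\end{proof}

\subsection{The permuton limit}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The enumeration follows from \eqref{eq:sampling} and Proposition~\ref{prop:transfer} with $\bm F_n=1$.

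Fix $k\ge2$, a permutation $\tau$ of size $k$, and $0<u_1<\dots<u_k<1$. Set $t_i=\lceil nu_i\rceil$. Let $\bm F_n$ be the indicator of the event that, for all $i<i'$,
\[
\bZ^{(t_i)}_{t_{i'}}>0\iff\tau(i)>\tau(i').
\]
It depends only on the transitions between the times $t_1$ and $t_k$.

For the unconditioned chain, the starting points $(\bZ^{(t_i)}_{t_i+1},\bth_{t_i+1})$ are tight. By the Markov property, Theorem~\ref{thm:uncond} applies to each of the $k$ trajectories. Each limit is a measurable function of the driving Brownian motion, so the convergences hold jointly. A reflected Brownian motion is almost surely non-zero at a fixed positive time, so the signs converge as well. Thus Proposition~\ref{prop:transfer} applies to $\bm F_n$. Combining it with \eqref{eq:sampling} and Proposition~\ref{prop:order}, we get
\begin{multline*}
\P\big(\bm\sigma_n\text{ has pattern }\tau\text{ at }t_1,\dots,t_k\big)\\
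\longrightarrow\P\big(\text{for all }i<i':\ \conti Z^{(u_i)}(u_{i'})>0\iff\tau(i)>\tau(i')\big).
\end{multline*}

Integrate over $u_1,\dots,u_k$ and use \eqref{eq:contorder}. We find that the pattern of $\bm\sigma_n$ at $k$ uniform positions converges in law to the pattern of $k$ points sampled from $\bm\mu_{\rho,q}$. By \cite[Theorem 2.5]{BBFGMP}, this convergence for every $k$ is equivalent to $\mu_{\bm\sigma_n}\xrightarrow{d}\bm\mu_{\rho,q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Assume (i). Take $\kappa=1$, and let $\omega_e$ be the indicator of the words that contain no $w$ with $(e,w)\in\mathcal F$. An alternating word contains every shorter alternating word. So each $\omega_e$ is either identically $1$ or finitely supported, and at least one of the two is finitely supported. These weights are admissible, and Theorem~\ref{thm:general} applies.

Now assume that (i) fails. If $\mathcal F$ is empty, the limit is Lebesgue measure, which is not carried by a graph. If $(-,\Ll)\in\mathcal F$, then $\bm\sigma_n$ avoids the classical pattern $231$. Indeed, between the ``3'' and the ``1'' of an occurrence, some descent passes over the ``2''. The other three patterns of length one are symmetric. But for $(\rho,q)\in(-1,1)\times(0,1)$, every pattern has almost surely positive density in $\bm\mu_{\rho,q}$ \cite[Section 1.2]{BHSY}. So (ii) fails.
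\end{proof}

\section{The case of weighted Baxter permutations}\label{sect:baxter}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By \eqref{eq:word}, a permutation is Baxter exactly when all its jumps are $\pm\half$. To $(e,a,b,e')$ we associate
\[
I_1=\one_{\{2a-1=e\}},\qquad I_2=\one_{\{2b-1=-e\}},\qquad I_3=\one_{\{e'\ne e\}}.
\]
For each $e$, this is a bijection from the triples $(a,b,e')$ to $\{0,1\}^3$. The increment \eqref{eq:incr} equals $e\,(I_1-I_3,\ I_3-I_2)$. The weight $\kappa$ equals $A$, $B$, $C$ when $(I_1,I_2,I_3)$ is $(0,1,1)$, $(1,0,1)$, $(1,1,0)$ respectively, and it equals $1$ otherwise. So Theorem~\ref{thm:general} applies, and it remains to compute the parameters.

At $\alpha=0$, the vector $h(e,a,b)=\sum_{e'}\kappa(e,a,b,e')$ is an eigenvector with eigenvalue $\lambda=A+B+C+5$. Under \eqref{eq:P}, the successive triples $(\bI_1,\bI_2,\bI_3)$ are then i.i.d.\ with law $\kappa/\lambda$. We have $\lambda\,\E[(\bI_1,\bI_2,\bI_3)]=(\sa,\sbb,\scc)$ and
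\[
2\lambda\,\E[\bI_1\bI_2]=\sa+\sbb-\scc,\qquad2\lambda\,\E[\bI_1\bI_3]=\sa+\scc-\sbb,\qquad2\lambda\,\E[\bI_2\bI_3]=\sbb+\scc-\sa.
\]
Let $\bar\chi(e)=\frac e2(\frac\sa\scc-1,\ 1-\frac\sbb\scc)$. The process $\bW_t+\bar\chi(\bm e_{t-1})$ has the centered increments
\[
\bm e_{t-1}\Big(\bI_1-\frac\sa\scc\bI_3,\ \frac\sbb\scc\bI_3-\bI_2\Big).
\]
Hence $\alpha^*=0$, and expanding the second moments gives
\[
v_X^2=v_Y^2=\frac{\sa\sbb}{\lambda\scc},\qquad\rho\,v_Xv_Y=\frac{\scc^2-\sa^2-\sbb^2}{2\lambda\scc}.
\]
This proves the formula for $\rho$.

We may take $\chi(\theta)=\E[\bW_{t+1}-\bW_t+\bar\chi(\bm e_t)\mid\bth_t=\theta]$. Its average over $(a,b)$, given $e$, is $\bar\chi(e)$. An upward crossing always lands at $z=\half$ with $e=-$, and a downward one at $z=-\half$ with $e=+$. In both cases $(a,b)$ has its usual conditional law given $e$. So \eqref{eq:ell} gives
\[
\ell_+=1+\bar\chi_Y(-)-\bar\chi_Y(+)=\sbb/\scc,\qquad\ell_-=1+\bar\chi_X(+)-\bar\chi_X(-)=\sa/\scc,
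\]
and $q=\sbb/(\sa+\sbb)$.

Finally, given $(\rho,q)\in(-1,1)\times(0,1)$ and $N>0$, set
\[
\sa=N(1-q),\qquad\sbb=Nq,\qquad\scc=\sqrt{\sa^2+\sbb^2+2\rho\,\sa\sbb}.
\]
These are the sides of a non-degenerate triangle. For large $N$ the numbers $A=\frac{\sbb+\scc-\sa}2-1$, $B=\frac{\sa+\scc-\sbb}2-1$ and $C=\frac{\sa+\sbb-\scc}2-1$ are therefore positive, and they give the parameters $(\rho,q)$.
\end{proof}

\section{The case of uniform pattern-avoiding permutations}\label{sect:classes}

In this section we prove Theorem~\ref{thm:values}. We take $\kappa=1$, and $\omega_+,\omega_-$ are the indicators of two sets of words $\mathcal A,\mathcal D$. Exchanging $\mathcal A$ and $\mathcal D$ exchanges $a$ with $b$ and $X$ with $Y$, and changes the sign of $Z$. By \eqref{eq:rho} and \eqref{eq:q}, it preserves $\rho$ and replaces $q$ by $1-q$.

\subsection{Families with independent steps}

Assume that $\mathcal A$ is either the set of all alternating words or $\{\emptyset,\Ll,\Rr,\Ll\Rr\}$. Assume that $\mathcal D$ is finite, contains $\emptyset,\Ll,\Rr$, and contains both or neither of the words of each odd length. Let $x>0$ minimize
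\[
\Lambda(x)=\sum_{w\in\mathcal A}x^{|w|}+\sum_{w\in\mathcal D}x^{-|w|}.
\]
At this point $x$, let $\sh$ be the same sum restricted to words of odd length, and let $\sd$ be the sum with each term multiplied by $|w|^2$. Writing $|w|_\Ll$ for the number of letters $\Ll$ in $w$, let
\[
\sk=\sum_{w\in\mathcal D}x^{-|w|}\,|w|_\Ll\Big(\frac1{1+x}-\one_{\{w\text{ ends with }\Rr\}}\Big).
\]

\begin{proposition}\label{prop:iid}
Under these assumptions,
\[
\lambda=\Lambda(x),\qquad\rho=\frac{\sh-\sd}{\sh+\sd},\qquad\frac q{1-q}=1-\frac{8\sk}{\sh+\sd}.
\]
\end{proposition}

\begin{proof}
The weight of an ascent depends only on its jump. So the weight of any transition is a function $K(a,j,b')$. Set
\[
U=(U^1,U^2)=(a+j-\half,\ b'-j-\half),\qquad m(a,j,b')=K(a,j,b')\,x^{U^1-U^2}.
\]
Write $d=|j|-\half$. Label a triple $(a,j,b')$ with $j<0$ by its word $\Ll^{1-a}(\Rr\Ll)^d\Rr^{b'}$, and a triple with $j>0$ by $\Ll^{1-b'}(\Rr\Ll)^d\Rr^a$. This identifies the triples of positive weight with the elements of $\mathcal D$ and of $\mathcal A$ respectively. The difference $U^1-U^2$ is the length of the label, with the sign of $j$. The sum $U^1+U^2$ is $0$ for even lengths, and takes the values $\pm1$ on the two words of an odd length.

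In particular $m$ has total mass $\Lambda(x)$. For $\alpha=(\log x,-\log x)$, the vector $h(e,a,b)=x^{-b}\sum_{j,b'}m(a,j,b')$ is an eigenvector with eigenvalue $\Lambda(x)$. Under \eqref{eq:P}, the triples $(\bm a_t,\bm j_t,\bm b_{t+1})$ are then i.i.d.\ with law $m/\Lambda(x)$, and $\bW_t+(0,\bm b_t)$ is a random walk with steps $\bU$.

The variable $\bU^1-\bU^2$ is centered because $\Lambda'(x)=0$. By the assumption on odd lengths, $\bU^1+\bU^2$ is centered and uncorrelated with it. Hence $\alpha=\alpha^*$ and $\lambda=\Lambda(x)$. The two variances are $\sd/\lambda$ and $\sh/\lambda$. This gives $v_X^2=v_Y^2=(\sh+\sd)/(4\lambda)$ and the formula for $\rho$.

We may take $\chi(e,a,b)=(0,b)+\E[\bU\mid a]$. At a crossing, $\bm a$ is independent of the past, so the last term integrates to zero against $\nu_\pm$. Thus
\begin{equation}\label{eq:elliid}
\ell_-=\int z\,d(\nu_+-\nu_-),\qquad\ell_+=\ell_-+\int b\,d(\nu_+-\nu_-).
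\end{equation}

A downward crossing is caused by an ascent. In an ascent, $\bm a$, $\bm d$ and $\bm b'$ are independent, $\P(\bm b'=1)=\frac1{1+x}$, and $\bm d$ is geometric with ratio $r$. Here $r=x^2$ or $r=0$, according to the choice of $\mathcal A$. By lack of memory, under $\nu_-$ we have $z=-k-\half$ with probability $\nu(k)=(1-r)r^k$ for $k\ge0$, and $b$ has mean $\frac1{1+x}$.

Let $\beta=\E[(\bU^1)^+]=\E[(\bU^1)^-]$. Only ascents have $U^1>0$, and for them $U^1=a+d$. So $\P(\bU^1>k)=\beta\nu(k)$ for $k\ge0$. Consider the kernel $\Pi(k',k)=\P(\bU^1=k-k')$ on $\Z_{\ge0}$, which describes $-\bZ-\half$ until the next crossing. The last identity says that the constant measure $1$ satisfies $1=\beta\nu+1\Pi$. Moreover $1\Pi^i(k)\to0$ as $i\to\infty$, because this is the probability that a centered walk started from $k$ stays non-negative for $i$ steps. Therefore $\sum_{i\ge0}\nu\Pi^i=1/\beta$. In other words, every negative level is visited on average $1/\beta$ times between a downward crossing and the next upward one.

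A step with $U^1=-i<0$ produces a crossing from exactly $i$ levels, with landing points $\half,\dots,i-\half$. It follows that
\[
\int z\,d\nu_+=\frac{\E[((\bU^1)^-)^2]}{2\beta},\qquad\int b\,d\nu_+=\frac{\E[(\bU^1)^-\,\bm b']}\beta.
\]
We also have
\[
-\int z\,d\nu_-=\frac1\beta\sum_{k\ge0}(k+\half)\P(\bU^1>k)=\frac{\E[((\bU^1)^+)^2]}{2\beta}.
\]
For a descent, $(U^1)^-=|w|_\Ll$, and $b'=1$ exactly when $w$ ends with $\Rr$. So \eqref{eq:elliid} gives $\ell_-=v_X^2/(2\beta)$ and $\ell_+=\ell_--\sk/(\lambda\beta)$. The formula for $q$ follows from \eqref{eq:q}.
\end{proof}

\paragraph{Clumped permutations.} Here there are two labels of each signed length $i\ge-k$. So $\Lambda(x)=2x^{-k}/(1-x)$, which is minimal at $x=k/(k+1)$. The signed length plus $k$ is geometric with ratio $x$. It has variance $k(k+1)$, and it is odd with probability $k/(2k+1)$. Hence
\[
\sd=\lambda\,k(k+1),\qquad\sh=\lambda\,\frac{2\lceil k/2\rceil}{2k+1},\qquad\sd=M\sh.
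\]
The two words of length $i$ contribute $x^{-i}(\lceil i/2\rceil-\lfloor i/2\rfloor x)/(1+x)$ to $\sk$. The sum telescopes to $\sk=\lceil k/2\rceil x^{-k}/(1+x)=\sh/4$. Proposition~\ref{prop:iid} now gives $q/(1-q)=-\rho=(M-1)/(M+1)$, as claimed. The case $k=1$ is the fourth row of the table.

\paragraph{The other rows among the first six.} For the family avoiding $\vp2{41}3$ and the family avoiding $\vp3{41}2$, we have $\Lambda(x)=\frac{1+x}{x^2(1-x)}$. This gives $x=1/\phi$, $\sh=2\phi^2$ and $\sh+\sd=8\phi^4$, so $\rho=-\phi/2$. In the first case $\sk=0$ and $q=1/2$. In the second case $\sk=\phi^2$ and $q=1-1/\phi$. Plane permutations are obtained from the second case by exchanging $\mathcal A$ and $\mathcal D$.

In the third and fifth rows we have $\Lambda(x)=(1+x)^2(1+x^{-2})$, so $x=1$, $\sh=4$ and $\sd=12$. The value of $\sk$ is $0$ in the third row and $1$ in the fifth.

For strong-Baxter permutations, $\Lambda(x)=(1+x)^2+1+2/x$, so $x^3+x^2=1$. Then $\sh=2x+2/x$, $\sh+\sd=8/x$ and $\sk=x$. We obtain $q/(1-q)=-2\rho=1-x^2\approx0.43016$, in agreement with \cite{Bor22}.

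\subsection{The three remaining families}

Let $\mathcal A$ be $\{\emptyset,\Ll,\Rr\}$ if $\eps_+=0$ and $\{\emptyset,\Ll,\Rr,\Rr\Ll\}$ if $\eps_+=1$. Define $\mathcal D$ from $\eps_-$ in the same way. The last three rows of the table correspond to $(\eps_+,\eps_-)=(1,1)$, $(1,0)$ and $(0,0)$.

Write $(x,y)=(e^{\alpha_1},e^{\alpha_2})$ and $\lambda=\lambda(\alpha)$. Separating ascents from descents in the eigenvalue equation shows that $h_\alpha(e,a,b)=x^ay^b(U_b+V_a)$, with $U_b,V_a>0$. Normalize $h_\alpha$ so that its sum over $(a,b)$ is $\lambda$. Then $U_1=1/y+\eps_+xU_0/y$ and $V_1=1/x+\eps_-yV_0/x$, and
\begin{align*}
\lambda yU_0&=1+(1+\eps_+x)U_0+(1+y)V_0,\\
\lambda xV_0&=1+(1+\eps_-y)V_0+(1+x)U_0,\\
\lambda&=(1+x)\big(1+(1+\eps_+x)U_0\big)+(1+y)\big(1+(1+\eps_-y)V_0\big).
\end{align*}
Put $\alpha=(t+s,t-s)$, $S=2\cosh s$ and $T=2\cosh t$. Eliminating $U_0$ and $V_0$ gives, in the three cases,
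\begin{gather*}
\lambda^2=(\lambda-1)S(S+T),\\
\lambda^3-(2+e^{2s}+ST)\lambda^2+(1+e^{2s}+Te^s)\lambda+1+e^{-2s}+Te^{-s}=0,\\
\lambda(\lambda-1)^2+S^2=(\lambda^2-1)ST.
\end{gather*}
At $t=0$ we have $\lambda>2+x+y\ge4$, which selects the root. The equations are even in $t$, so the critical point has $t=0$, and there
\[
\rho=\frac{\partial_t^2\lambda-\partial_s^2\lambda}{\partial_t^2\lambda+\partial_s^2\lambda}.
\]

The first and third equations are also even in $s$, so their critical point is $s=t=0$. Implicit differentiation gives $\lambda=4+2\sqrt2$ and $\rho=-1/2$ in the first case. In the third case it gives $\lambda=\frac{7+\sqrt{17}}2$ and $\rho=\frac1{\lambda^2-2}=\frac{29-7\sqrt{17}}4$. In both cases $\mathcal A=\mathcal D$, so $q=1/2$.

In the second case the critical point is at $e^s\approx0.792$, where $\lambda\approx6.068$ and $\rho\approx-0.203$. To find $q$ we use a symmetry. In each of our four patterns of size four, the requirement that ``1'' and ``4'' have adjacent positions can be replaced by the requirement that ``2'' and ``3'' have adjacent values, without changing the avoiding permutations. Indeed, two consecutive clumps provide two adjacent values. Conversely, between the ``1'' and the ``4'' there is a single step, in the right direction, passing over two adjacent values.

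It follows that $\sigma\mapsto\sigma^{-1}$ exchanges the avoidance of $\vp2{41}3$ and of $\vp3{14}2$, and preserves the avoidance of each of the other two patterns. So our family has the same image under inversion as under $\sigma\mapsto n+1-\sigma$. Its expected inversion density is therefore $1/2$, and the formula of \cite{ASY} recalled in Remark~\ref{rem:inv} gives $q=1/2$. This completes the proof of Theorem~\ref{thm:values}.

\appendix

\section{Local estimates for Markov-modulated walks in the quadrant}\label{sect:cones}

We prove Proposition~\ref{prop:transfer} by the coupling method of \cite{DW}. In this appendix time starts from $0$. We denote by $\varpi$ the stationary law of $\bth$, by $\bT$ the exit time of $\bW$ from $Q$, and by $\bB$ a Brownian motion with covariance $\Sigma$. Let $g_t$ be the density of $\bB_t$, and let $|z|^2=\langle z,\Sigma^{-1}z\rangle$. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$.

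\subsection{The free walk and the killed Brownian motion}

\begin{lemma}\label{lem:free}
Let $\bW_0=0$. The following hold for every initial state.
\begin{enumerate}
\item[(a)] There is a coupling such that $\sup_{t\le2n}\|\bW_t-\bB_t\|_\infty\le n^{1/3}$, outside an event of negligible probability.
\item[(b)] $\sup_{v,\theta}|n\,\P(\bW_n=v,\bth_n=\theta)-\varpi(\theta)g_1(v/\sqrt n)|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The return times $\btau_k$ to the initial state cut the path into i.i.d.\ blocks, whose durations and diameters have exponential tails. Let $\bar\tau=\E[\btau_1]$. The increment over a block is centered, with covariance $\bar\tau\Sigma$. By Zaitsev's theorem \cite{Zai}, the first $n$ partial sums of such i.i.d.\ vectors can be coupled with Gaussian ones so that the maximal error exceeds $C\log n+r$ with probability at most $Ce^{-cr}$.

So, outside an event of negligible probability, the following hold for all $k\le2n+1$. We have $\|\bW_{\btau_k}-\bB_{k\bar\tau}\|_\infty\le\log^2n$ and $|\btau_k-k\bar\tau|\le n^{0.6}$. Each block has duration and diameter at most $\log^2n$. Finally, $\bB$ oscillates by at most $n^{0.31}$ on every subinterval of $[0,Cn]$ of length $2n^{0.6}$. These bounds imply (a).

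(b) For $\zeta\in[-\pi,\pi]^2$, consider the matrix with entries $\E_\theta[e^{i\langle\zeta,\bW_1\rangle};\bth_1=\theta']$. Near $0$, its leading eigenvalue is simple and equals $1-\half\langle\zeta,\Sigma\zeta\rangle+O(\|\zeta\|^3)$. If its spectral radius at some $\zeta$ is $1$, then by Wielandt's theorem $e^{i\langle\zeta,\xi\rangle}$ takes the same value on all loops. By (M2) this forces $\zeta=0$. The claim follows by Fourier inversion, as for independent steps.
\end{proof}

The map $\Sigma^{-1/2}$ sends the quadrant to a wedge of angle $\pi/p$, and $p>1$. Let $\vartheta(z)\in[0,\pi/p]$ be the angular coordinate of the image of $z$. The function $H(z)=|z|^p\sin(p\vartheta(z))$ is positive in the open quadrant and harmonic for $\bB$. The transition density of $\bB$ killed outside the quadrant is (see \cite{BS})
\[
k_t(x,y)=\frac ct\,e^{-(|x|^2+|y|^2)/2t}\sum_{m\ge1}I_{mp}\Big(\frac{|x||y|}t\Big)\sin(mp\vartheta(x))\sin(mp\vartheta(y)),
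\]
where $I_\nu$ is the modified Bessel function. We use $|\sin m\vartheta|\le m|\sin\vartheta|$ and $1\le\Gamma(\nu+1)(r/2)^{-\nu}I_\nu(r)\le e^r$. Isolating the first term, we obtain for $|x|\le1$
\begin{equation}\label{eq:heat}
|k_1(x,y)-H(x)\psi_1(y)|\le C\,|x|\,H(x)\,e^{-|y|^2/4}.
\end{equation}
Here $\psi_t(y)=c'\,t^{-p-1}H(y)e^{-|y|^2/2t}$ in the quadrant, for a suitable $c'>0$, and $\psi_t=0$ outside.

The Brownian excursion is the limit of Brownian bridges conditioned to stay in the quadrant, as both endpoints tend to $0$ \cite{MS,DuW}. By \eqref{eq:heat} and scaling, the expectation of a function $F$ of its increments on $[s,t]$ is therefore proportional to
\begin{equation}\label{eq:exc}
\int\psi_s(z)\,\E\big[F(\bB)\,\psi_{1-t}(z+\bB_{t-s});\ z+\bB\text{ stays in }\R_{>0}^2\text{ on }[0,t-s]\big]\,dz.
\end{equation}
Dividing the coordinates by $v_X$ and $v_Y$ turns this excursion into $\conti E_\rho$.

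\subsection{The killed walk}

In the next two lemmas $\bW_0=0$, and $\bth_0$ has the initial law chosen in Section~\ref{sect:prob}.

\begin{lemma}\label{lem:integral}
There is $c_1>0$ such that $n^{p/2}\,\E[f(\bW_n/\sqrt n);\bT>n]\to c_1\int f\psi_1$ for every bounded continuous $f$.
\end{lemma}

\begin{proof}
By Donsker's theorem, for large $m$ a walk started in $[m,\infty)^2$ stays in $Q$ for $m^2$ steps and ends in $[2m,\infty)^2$ with probability at least $c$. We start with (M3) and iterate this bound. This gives
\begin{equation}\label{eq:lower}
\P(\bT>n)\ge c\,n^{-C}.
\end{equation}

Let $\bm\eta$ be the first time at which both coordinates are at least $n^{0.4}$, and let
\[
G=\{\bm\eta\le n^{0.85},\ \bm\eta<\bT,\ |\bW_{\bm\eta}|\le n^{0.45}\}.
\]
In each block of $\lfloor n^{0.8}\rfloor$ steps, both coordinates increase by at least $n^{0.4}$ with conditional probability at least $c$. Moreover, $\P(\max_{t\le n^{0.85}}|\bW_t|>n^{0.45})$ is negligible by Lemma~\ref{lem:free}(a). So $\P(\{\bT>n\}\setminus G)$ is negligible.

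Let $x$ be a possible value of $\bW_{\bm\eta}$ on $G$, and set $x_\pm=x\pm2n^{1/3}(1,1)$. Since $H$ is positive and harmonic, the gradient of $\log H$ is at most $C$ divided by the distance to the boundary. Hence $H(x_\pm)=H(x)(1+O(n^{-1/15}))$. We also have $H(x)\ge c$.

Use the coupling of Lemma~\ref{lem:free}(a). Outside an event of negligible probability, the walk started from $x$ survives if $x_-+\bB$ does, and only if $x_++\bB$ does. By \eqref{eq:heat}, uniformly in $x$, $\theta$ and $m\in[n/2,2n]$,
\begin{equation}\label{eq:surv}
\P_{x,\theta}(\bT>m)=H(x)\,m^{-p/2}\Big(\int\psi_1+O(n^{-1/20})\Big).
\end{equation}
The same coupling shows that, for bounded Lipschitz $f$ and uniformly in $m\in[n-n^{0.85},n]$,
\begin{equation}\label{eq:survf}
\E_{x,\theta}[f(\bW_m/\sqrt n);\bT>m]=H(x)\,n^{-p/2}\Big(\int f\psi_1+o(1)\Big).
\end{equation}

Apply the Markov property at $\bm\eta$ together with \eqref{eq:surv}. By \eqref{eq:lower}, the negligible terms can be absorbed in the error. We get, uniformly in $m\in[n,2n]$,
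\[
m^{p/2}\,\P(\bT>m)=\E[H(\bW_{\bm\eta});G]\Big(\int\psi_1+O(n^{-1/20})\Big).
\]
The factor in front does not depend on $m$. Therefore
\[
m^{p/2}\,\P(\bT>m)=n^{p/2}\,\P(\bT>n)\big(1+O(n^{-1/20})\big)\qquad\text{for }m\in[n,2n].
\]
These errors are summable along powers of two. So $n^{p/2}\P(\bT>n)$ has a positive finite limit, and $\E[H(\bW_{\bm\eta});G]$ converges to some $c_1>0$. The Markov property at $\bm\eta$ and \eqref{eq:survf} now give the lemma for Lipschitz $f$, which is enough.
\end{proof}

\begin{lemma}\label{lem:local}
The quantity $n^{p/2+1}\,\P(\bT>n,\bW_n=v,\bth_n=\theta)$ is bounded uniformly in $n,v,\theta$. It converges to $c_1\varpi(\theta)\psi_1(y)$ when $v/\sqrt n\to y\in\R_{>0}^2$.
\end{lemma}

\begin{proof}
The bound follows from the Markov property at time $\lfloor n/2\rfloor$ and Lemmas~\ref{lem:free}(b) and~\ref{lem:integral}.

Let $\delta\in(0,\half)$ and $m=\lfloor\delta n\rfloor$. The same two lemmas give
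\[
n^{p/2+1}\,\P(\bT>n-m,\bW_n=v,\bth_n=\theta)\longrightarrow c_1\varpi(\theta)\int\psi_{1-\delta}(z)\,g_\delta(y-z)\,dz.
\]
The right-hand side tends to $c_1\varpi(\theta)\psi_1(y)$ as $\delta\to0$.

It remains to bound the contribution of $\{n-m<\bT\le n\}$. After $\bT$, the walk must make a prescribed displacement of size at least $c_y\sqrt n$ in $k\le m$ steps. One of the two halves of these steps covers half of the distance. We bound that half by its fourth moment, and the other half by Lemma~\ref{lem:free}(b). The probability of the displacement is thus at most $C_y(k^2/n^2)k^{-1}\le C_y\delta/n$. Since $\P(\bT>n-m)\le Cn^{-p/2}$, the contribution is at most $C_y\,\delta\,n^{-p/2-1}$. We conclude by letting $\delta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

Consider the time reversal $(\widehat{\bW},\widehat{\bth})$ of the chain with respect to $\varpi$, with its increments negated. Start it from $0$, with a state law proportional to $\varpi\gamma$. It is a centered Markov additive process with covariance $\Sigma$ and exponential tails. Reversing the loops of (M2) and the path of (M3), we see that the three lemmas above apply to it.

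For $v\in Q$, reversing paths gives
\begin{align*}
J_m(v,\theta)&:=\E_{v,\theta}[\gamma(\bth_m);\ \bT>m,\ \bW_m=0]\\
&=\frac{\sum_{\theta'}\varpi(\theta')\gamma(\theta')}{\varpi(\theta)}\ \P\big(\widehat{\bT}>m,\ \widehat{\bW}_m=v,\ \widehat{\bth}_m=\theta\big).
\end{align*}
Take $m=n-\lceil nt\rceil$. By Lemma~\ref{lem:local}, $n^{p/2+1}J_m(v,\theta)$ is bounded. It converges to $c_2\psi_{1-t}(y)$ when $v/\sqrt n\to y\in\R_{>0}^2$, where $c_2>0$ does not depend on $\theta$.

We now apply the Markov property at the two ends of the interval on which $\bm F_n$ depends. This writes $n^{p+1}\E[\bm F_n\bm D_n]$ as the integral of
\[
(z,\theta)\longmapsto\E_{\sqrt n\,z,\theta}\big[\bm F_n\ n^{p/2+1}J_m(\bW_l,\bth_l);\ \bT>l\big],\qquad l=\lceil nt\rceil-\lceil ns\rceil,
\]
against $n^{p/2}$ times the law of the rescaled killed chain after $\lceil ns\rceil-1$ steps. By Lemma~\ref{lem:integral}, the $z$-marginals of these measures converge weakly to $c_1\psi_s(z)\,dz$.

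The integrands are uniformly bounded. Suppose that $z_n\to z\in\R_{>0}^2$. Almost surely, $z+\bB$ does not touch the boundary of the quadrant without leaving the quadrant. So, by the assumption on $\bm F_n$, the integrand at $(z_n,\theta)$ converges for each $\theta$ to $c_2$ times the expectation in \eqref{eq:exc}, where $F$ is evaluated after dividing the coordinates by $v_X$ and $v_Y$. Hence $n^{p+1}\E[\bm F_n\bm D_n]$ converges to $c_1c_2$ times \eqref{eq:exc}.

This limit equals $c\,\E[F(\conti E_\rho(s+\cdot)-\conti E_\rho(s))]$ for some $c>0$ that does not depend on $F$. Taking $\bm F_n=1$ gives $c=\lim n^{p+1}\E[\bm D_n]$, so $c$ does not depend on $s$ and $t$ either. \qed

\end{document}
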